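\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue, urlcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dotprod}[2]{\langle #1 \, | \, #2 \rangle}
\newcommand{\eqdef}{:=}
\newcommand{\IClo}{\mathcal{C}}
\newcommand{\IPos}{\mathcal{P}}
\newcommand{\WOEP}{\mathsf{WOEP}}
\newcommand{\cl}[1]{#1^{\mathsf{cl}}}
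\newcommand{\ncd}[1]{#1^{\mathsf{ncd}}}
\newcommand{\pcd}[1]{#1^{\mathsf{pcd}}}
\newcommand{\meetC}{\wedge_\IClo}
\newcommand{\joinC}{\vee_\IClo}
\newcommand{\wole}{\preccurlyeq}
\DeclareMathOperator{\inv}{inv}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\title[The weak order on Weyl posets is a lattice]{A short proof that the weak order on Weyl posets is a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Gay and V.~Pilaud proved that the weak order on the closed subsets of a finite crystallographic root system is a lattice, in which the antisymmetric closed subsets form a sublattice.
We give a short and self-contained proof of this theorem, including their formulas for the meet and the join.
It rests on one observation: if a set of roots is stable under sums of two roots of opposite signs, then its closure can be computed separately on its positive and negative parts.
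\end{abstract}

\maketitle

\section{Introduction}

The weak order compares the elements of a finite Coxeter group by inclusion of their inversion sets.
It is a lattice~\cite{Bjorner}, and this property persists when the elements of the group are replaced by more general objects, such as the faces of the permutahedron~\cite{DermenjianHohlwegPilaud} or, in type~$A$, all posets on~$\{1, \dots, n\}$, as shown by G.~Chatel, V.~Pilaud and V.~Pons~\cite{ChatelPilaudPons}.

J.~Gay and V.~Pilaud~\cite{GayPilaud} carried the last result over to any finite crystallographic root system~$\Phi$.
They order the subsets of~$\Phi$ by reverse inclusion of their positive parts and inclusion of their negative parts.
They prove that the closed subsets form a lattice with explicit meet and join~\cite[Prop.~31]{GayPilaud}, and that the \defn{$\Phi$-posets}, which are the antisymmetric closed subsets, form a sublattice~\cite[Thm.~35]{GayPilaud}.
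Their proof, the only one we know of, follows the strategy of~\cite{ChatelPilaudPons}.
It computes the meet in an auxiliary lattice of semiclosed subsets and then deletes certain negative roots.
A nested case analysis on a counterexample of minimal height shows that the result is closed, a second minimal counterexample shows that it is the meet, and a third argument shows that it is antisymmetric.
These steps rely on a theorem producing filtrations of a sum of roots that start at a prescribed summand~\cite[Thm.~4]{GayPilaud}.

In this paper we obtain the meet directly as a closure.
Call a set of roots \defn{cross-closed} if it contains every root which is the sum of one of its positive roots and one of its negative roots.
We show that the closure of a cross-closed set is the union of the closures of its two parts (Proposition~\ref{prop:split}).
Given two closed sets, collect their positive roots and the negative roots of all their common closed lower bounds.
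This set is cross-closed because an intersection of two closed sets is closed, and its closure is the meet (Proposition~\ref{prop:closed}).
The statement on $\Phi$-posets (Theorem~\ref{thm:posets}) and the formulas of~\cite{GayPilaud} (Proposition~\ref{prop:formulas}) follow from the same observation.
The proof needs no heights, no filtrations and no auxiliary lattice, and it uses no result of~\cite{GayPilaud} or~\cite{ChatelPilaudPons}.

As an illustration, we finally apply the method to the $\Phi$-posets given by the elements of the Weyl group.

\section{Root systems}
\label{sec:rootSystems}

We fix here our notation, which is that of~\cite{GayPilaud}, and prove all the facts on roots that we need.
General background can be found in~\cite[Chap.~6]{Bourbaki}.

\subsection{Crystallographic root systems}

Throughout, $\Phi$ is a \defn{finite crystallographic root system} in a Euclidean space with scalar product~$\dotprod{\cdot}{\cdot}$.
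Thus $\Phi$ is a finite set of non-zero vectors such that, for all~$\alpha, \beta \in \Phi$, we have~$\Phi \cap \R\alpha = \{\alpha, -\alpha\}$, the number~$\dotprod{\alpha^\vee}{\beta} \eqdef 2\dotprod{\alpha}{\beta}/\dotprod{\alpha}{\alpha}$ is an integer, and~$s_\alpha(\beta) \eqdef \beta - \dotprod{\alpha^\vee}{\beta}\,\alpha$ lies in~$\Phi$.
The sign of a fixed linear functional vanishing on no root splits~$\Phi$ into \defn{positive roots}~$\Phi^+$ and \defn{negative roots}~$\Phi^-$.
In particular, a non-empty sum of roots of the same sign is never zero.

We set~$\Phi_0 \eqdef \Phi \cup \{0\}$.
For~$X \subseteq \Phi$, we write~$X^+ \eqdef X \cap \Phi^+$ and~$X^- \eqdef X \cap \Phi^-$, and we let~$\N X$ be the set of finite sums of elements of~$X$, repetitions being allowed.

\subsection{Sums of roots of both signs}

The crystallographic hypothesis enters only through the following textbook fact, whose proof we recall.

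\begin{theorem}[{\cite[Chap.~6, 1.3, Thm.~1]{Bourbaki}}]
\label{thm:angle}
Let~$\alpha, \beta \in \Phi$.
If~$\dotprod{\alpha}{\beta} < 0$ then~$\alpha + \beta \in \Phi_0$, and if~$\dotprod{\alpha}{\beta} > 0$ then~$\alpha - \beta \in \Phi_0$.
\end{theorem}

\begin{proof}
Suppose that~$\dotprod{\alpha}{\beta} < 0$ and~$\alpha \ne -\beta$.
By the Cauchy--Schwarz inequality, the product of the negative integers~$\dotprod{\alpha^\vee}{\beta}$ and~$\dotprod{\beta^\vee}{\alpha}$ is less than~$4$.
One of them is thus~$-1$, so that~$\alpha + \beta$ equals~$s_\alpha(\beta)$ or~$s_\beta(\alpha)$.
For the second claim, replace~$\beta$ by~$-\beta$.
\end{proof}

The next lemma will allow us to shorten any sum in which both signs occur.

\begin{lemma}
\label{lem:mixed}
Let~$\alpha_1, \dots, \alpha_p \in \Phi^+$ and~$\beta_1, \dots, \beta_q \in \Phi^-$ with~$p, q \ge 1$.
If the sum~$\gamma$ of these $p+q$ roots lies in~$\Phi_0$, then~$\alpha_i + \beta_j \in \Phi_0$ for some~$i$ and~$j$.
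\end{lemma}

\begin{proof}
We use induction on~$p+q$.
The case~$p = q = 1$ is trivial, so we assume by symmetry that~$p \ge 2$.
By Theorem~\ref{thm:angle}, we may also assume that~$\dotprod{\alpha_i}{\beta_j} \ge 0$ for all~$i$ and~$j$.
The non-zero vector~$a \eqdef \alpha_1 + \dots + \alpha_p$ then satisfies~$\dotprod{\gamma}{a} \ge \dotprod{a}{a} > 0$.
Hence~$\gamma \ne 0$ and~$\dotprod{\gamma}{\alpha_k} > 0$ for some~$k$.
Theorem~\ref{thm:angle} gives~$\gamma - \alpha_k \in \Phi_0$, and the induction hypothesis applies to the sum with~$\alpha_k$ omitted.
\end{proof}

\begin{remark}
Removing a summand that makes an acute angle with the total is a classical device, see~\cite[Chap.~6, 1.6, Prop.~19]{Bourbaki}.
For three summands, Lemma~\ref{lem:mixed} and the inequality in its proof essentially appear in~\cite[Prop.~3]{GayPilaud}.
\end{remark}

\subsection{Closed subsets and $\Phi$-posets}

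We now recall the objects to be ordered.

\begin{definition}
A subset~$R \subseteq \Phi$ is \defn{closed} if~$\alpha, \beta \in R$ and~$\alpha + \beta \in \Phi$ imply~$\alpha + \beta \in R$.
It is \defn{antisymmetric} if it contains no two opposite roots, and it is a \defn{$\Phi$-poset} if it has both properties.
We write~$\IClo(\Phi)$ for the set of closed subsets and~$\IPos(\Phi)$ for the set of $\Phi$-posets.
The \defn{closure} of~$X \subseteq \Phi$ is~$\cl{X} \eqdef \N X \cap \Phi$.
\end{definition}

The sets~$\Phi^+$ and~$\Phi^-$ are closed, and so is any intersection of closed sets.
In particular, both parts~$R^+$ and~$R^-$ of a closed set~$R$ are closed.
The following fact is well known, see~\cite[Sect.~2]{Pilkington} and~\cite[Lem.~9]{GayPilaud}, as well as~\cite{Douglas} for Kac--Moody root systems.

\begin{lemma}
\label{lem:closure}
The closure~$\cl{X}$ is the smallest closed subset of~$\Phi$ containing~$X$.
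\end{lemma}

\begin{proof}
It is clearly closed and contains~$X$.
Let~$R \supseteq X$ be closed, and let~$\gamma = \gamma_1 + \dots + \gamma_p$ be a root with all~$\gamma_i \in X$.
As~$\dotprod{\gamma}{\gamma} > 0$, we have~$\dotprod{\gamma}{\gamma_k} > 0$ for some~$k$.
By Theorem~\ref{thm:angle}, either~$\gamma = \gamma_k$, or~$\gamma - \gamma_k$ is a root, which lies in~$R$ by induction on~$p$.
In both cases~$\gamma \in R$.
\end{proof}

\subsection{Cross-closed subsets}

The semiclosed sets of~\cite{GayPilaud} satisfy the closedness condition for pairs of roots of the same sign.
We keep instead the other half of this condition.

\begin{definition}
A subset~$X \subseteq \Phi$ is \defn{cross-closed} if~$\alpha \in X^+$, $\beta \in X^-$ and~$\alpha + \beta \in \Phi$ imply~$\alpha + \beta \in X$.
\end{definition}

The following statement is our key tool.
It is modelled on the triangular decomposition of a Lie algebra generated by raising and lowering operators, as in~\cite[Thm.~1.2]{Kac}.

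\begin{proposition}
\label{prop:split}
Let~$X \subseteq \Phi$ be cross-closed. Then
\begin{enumerate}[(i)]
\item the positive and negative parts of~$\cl{X}$ are~$\cl{(X^+)}$ and~$\cl{(X^-)}$,
\item if~$X$ is antisymmetric, then so is~$\cl{X}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write~$\gamma \in \cl{X}$ as a sum of roots of~$X$ with as few terms as possible.
If both signs occurred, Lemma~\ref{lem:mixed} would give two terms of opposite signs whose sum lies in~$\Phi_0$, hence in~$X \cup \{0\}$.
Merging or cancelling them would shorten the sum.
So all terms have the same sign, which shows that~$\cl{X} = \cl{(X^+)} \sqcup \cl{(X^-)}$.

(ii) If~$\cl{X}$ contains two opposite roots, then~$0$ is a non-empty sum of roots of~$X$.
Choose such a sum with as few terms as possible.
Both signs must occur, so Lemma~\ref{lem:mixed} again gives two terms whose sum lies in~$X \cup \{0\}$.
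Their sum is not~$0$ since~$X$ is antisymmetric.
Merging them yields a shorter non-empty vanishing sum, a contradiction.
\end{proof}

\begin{example}[Type~$A$]
View a set of roots as a directed graph on~$\{1, \dots, n\}$, with an arc~$i \to j$ for the root~$\mathbf{e}_i - \mathbf{e}_j$.
It is cross-closed when each path~$i \to j \to k$ with~$i \ne k$ that changes direction at~$j$ has the shortcut~$i \to k$.
The proof above then says that shortest paths are monotone.
\end{example}

\section{Weak order on $\Phi$-posets}
\label{sec:weakOrder}

\subsection{Weak order on cross-closed subsets}

The following order is due to~\cite{ChatelPilaudPons} in type~$A$ and to~\cite{GayPilaud} in general.

\begin{definition}
For~$R, S \subseteq \Phi$, we write~$R \wole S$ when~$R^+ \supseteq S^+$ and~$R^- \subseteq S^-$.
This is the \defn{weak order} on subsets of~$\Phi$.
\end{definition}

The involution~$R \mapsto -R$ reverses the weak order, commutes with closure, and preserves closedness and antisymmetry.
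Each statement on joins below therefore follows from the corresponding statement on meets, and we only prove the latter.
In terms of the weak order, Proposition~\ref{prop:split}\,(i) has the following consequence.

\begin{corollary}
\label{coro:compare}
Let~$X$ be cross-closed and~$R$ be closed.
Then~$X \wole R$ implies~$\cl{X} \wole R$, and~$R \wole X$ implies~$R \wole \cl{X}$.
\end{corollary}

\begin{proof}
If~$X \wole R$, then~$(\cl{X})^+ \supseteq X^+ \supseteq R^+$.
Moreover, $(\cl{X})^- = \cl{(X^-)} \subseteq R^-$ by Proposition~\ref{prop:split}\,(i) and Lemma~\ref{lem:closure}, since~$R^-$ is closed and contains~$X^-$.
The second implication is symmetric.
\end{proof}

\subsection{Weak order on closed subsets}

To construct the meet of two closed sets, it is now enough to find a cross-closed set below both of them and above all their common closed lower bounds.

\begin{proposition}
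\label{prop:closed}
The weak order on~$\IClo(\Phi)$ is a lattice.
The meet of~$R, S \in \IClo(\Phi)$ is
\[
R \meetC S = \cl{X}
\qquad\text{where}\qquad
X \eqdef R^+ \cup S^+ \cup \bigcup_T T^-
\]
and~$T$ ranges over the closed sets with~$T \wole R$ and~$T \wole S$.
Moreover, $X$ is cross-closed.
\end{proposition}

\begin{proof}
Let~$\alpha \in X^+$ and~$\beta \in X^-$ with~$\alpha + \beta \in \Phi$, say~$\alpha \in R^+$ and~$\beta \in T^-$.
Since~$T \wole R$, we have
\[
R^+ \sqcup T^- = R \cap T.
\]
This subset of~$X$ is closed and contains~$\alpha$ and~$\beta$, so that~$\alpha + \beta \in X$.
Thus~$X$ is cross-closed.

By construction, $X$ is below~$R$ and~$S$ and above every~$T$.
By Corollary~\ref{coro:compare}, the same holds for the closed set~$\cl{X}$, which is therefore the meet of~$R$ and~$S$.
\end{proof}

\subsection{Weak order on $\Phi$-posets}

We arrive at the main theorem of~\cite{GayPilaud}.

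\begin{theorem}[{\cite[Thm.~35]{GayPilaud}}]
\label{thm:posets}
For any finite crystallographic root system~$\Phi$, the weak order on~$\IPos(\Phi)$ is a sublattice of the weak order on~$\IClo(\Phi)$.
In particular, it is a lattice.
\end{theorem}

\begin{proof}
Let~$R, S \in \IPos(\Phi)$.
The cross-closed set~$X$ of Proposition~\ref{prop:closed} is antisymmetric, because $X^+ = R^+ \cup S^+$ and~$X^- \subseteq R^- \cap S^-$.
By Proposition~\ref{prop:split}\,(ii), so is~$\cl{X} = R \meetC S$.
\end{proof}

\subsection{Meet and join formulas}

It remains to recover the expressions of~$\meetC$ and~$\joinC$ given in~\cite{GayPilaud}.
They involve the \defn{negative and positive closure deletions} of a subset~$M \subseteq \Phi$, namely
\begin{align*}
\ncd{M} & \eqdef M^+ \sqcup \set{\beta \in M^-}{(\beta + \N M^+) \cap \Phi \subseteq M}, \\
\pcd{M} & \eqdef M^- \sqcup \set{\alpha \in M^+}{(\alpha + \N M^-) \cap \Phi \subseteq M}.
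\end{align*}
(In~\cite{GayPilaud}, the elements of~$\N M^\pm$ are written as sums of multisets of roots of~$M^\pm$.)
These two operations are exchanged by~$M \mapsto -M$.

\begin{proposition}[{\cite[Prop.~31]{GayPilaud}}]
\label{prop:formulas}
For all~$R, S \in \IClo(\Phi)$,
\[
R \meetC S = \ncd{\big( \cl{(R^+ \cup S^+)} \sqcup (R^- \cap S^-) \big)}
\quad\text{and}\quad
R \joinC S = \pcd{\big( (R^+ \cap S^+) \sqcup \cl{(R^- \cup S^-)} \big)}.
\]
\end{proposition}

\begin{proof}
Let~$K \eqdef R \meetC S$, $M \eqdef \cl{(R^+ \cup S^+)} \sqcup (R^- \cap S^-)$ and~$Y \eqdef \ncd{M}$.
We have~$K^+ = M^+ = Y^+$ by Propositions~\ref{prop:split}\,(i) and~\ref{prop:closed}, and~$K^- \subseteq M^-$ since~$K$ is below~$R$ and~$S$.
For~$\beta \in K^-$, we thus get $(\beta + \N M^+) \cap \Phi \subseteq \cl{K} = K \subseteq M$.
Hence~$K^- \subseteq Y^-$.

Conversely, $Y$ is cross-closed.
Indeed, if~$\alpha \in Y^+$, $\beta \in Y^-$ and~$\alpha + \beta \in \Phi$, then~$\alpha + \beta \in M$ by definition of~$Y^-$, and this root is not deleted since~$\alpha + \beta + \N M^+ \subseteq \beta + \N M^+$.
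As~$Y$ is below~$R$ and~$S$, so is~$\cl{Y}$ by Corollary~\ref{coro:compare}.
Hence~$\cl{Y} \wole K$, which gives~$Y^- \subseteq K^-$.
\end{proof}

\begin{remark}
We have only used that~$\Phi = -\Phi$ is a finite set of non-zero vectors satisfying the conclusion of Theorem~\ref{thm:angle}.
The results of this section thus hold, with the same proofs, for the root systems that B.~Kostant attaches to Levi factors~\cite[Thm.~2.3]{Kostant}, and for the non-zero roots of the generalized root systems of I.~Dimitrov and R.~Fioresi~\cite{DimitrovFioresi}.
In contrast, the lattice property fails in the non-crystallographic type~$H_3$.
The counterexample of~\cite[Rem.~33]{GayPilaud} is built on three roots that violate Lemma~\ref{lem:mixed}.
\end{remark}

\section{The subposet of elements}

This section is not needed for the results above.
Let~$W$ be the Weyl group of~$\Phi$ and consider the family~$\WOEP(\Phi) \eqdef \set{w(\Phi^+)}{w \in W}$.
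Its members are exactly the $\Phi$-posets~$R$ with~$R \cup -R = \Phi$, see~\cite[Chap.~6, 1.7, Coro.~1]{Bourbaki}.
The negative part of~$w(\Phi^+)$ is the opposite of the inversion set~$\inv(w) \eqdef \Phi^+ \cap w(\Phi^-)$, so the weak order on~$\WOEP(\Phi)$ is the classical weak order on~$W$.
Cross-closed sets also shorten the proof of the following statement.

\begin{proposition}[{\cite[Prop.~48]{GayPilaud}}]
The weak order on~$\WOEP(\Phi)$ is a sublattice of the weak order on~$\IPos(\Phi)$.
\end{proposition}

\begin{proof}
Let~$R, S \in \WOEP(\Phi)$, $K \eqdef R \meetC S$ and~$Z \eqdef R^+ \cup S^+ \cup (\Phi^- \ssm -K^+)$.
By Theorem~\ref{thm:posets}, it suffices to show that~$Z^- \subseteq K$.
If~$\beta \in Z^-$, then~$-\beta \notin R^+ \cup S^+$, so that~$\beta \in R \cap S$.
Thus~$Z$ is below~$R$ and~$S$.

Consider now a root~$\gamma = \alpha + \beta$ with~$\beta \in Z^-$ and~$\alpha \in Z^+$, say~$\alpha \in R^+$.
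If~$\gamma$ is positive, then~$\gamma \in R^+$ since~$R$ is closed.
If~$\gamma$ is negative, then~$-\gamma \notin K^+$, as otherwise~$-\beta = \alpha - \gamma \in K^+$.
In both cases~$\gamma \in Z$, so~$Z$ is cross-closed.
Corollary~\ref{coro:compare} gives~$\cl{Z} \wole K$, and hence~$Z^- \subseteq K$.
\end{proof}

\begin{remark}
For Weyl groups, this recovers the lattice property of~\cite{Bjorner}, together with the formula $\inv(v \vee w) = \cl{(\inv(v) \cup \inv(w))}$.
M.~Dyer proved a formula of this kind for arbitrary Coxeter groups, using the closure under non-negative real combinations of two roots~\cite[Thm.~1.5]{Dyer}.
\end{remark}

\begin{thebibliography}{DHP18}

\bibitem[Bj\"o84]{Bjorner}
A.~Bj\"orner.
Orderings of Coxeter groups.
In \emph{Combinatorics and algebra (Boulder, 1983)}, volume~34 of \emph{Contemp. Math.}, pages 175--195. Amer. Math. Soc., 1984.

\bibitem[Bou68]{Bourbaki}
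N.~Bourbaki.
\emph{Groupes et alg\`ebres de Lie. Chapitres IV, V et VI}.
Hermann, Paris, 1968.

\bibitem[CPP19]{ChatelPilaudPons}
G.~Chatel, V.~Pilaud, and V.~Pons.
The weak order on integer posets.
\emph{Algebr. Comb.}, 2(1):1--48, 2019.

\bibitem[DF23]{DimitrovFioresi}
I.~Dimitrov and R.~Fioresi.
Generalized root systems.
arXiv:2308.06852, 2023.

\bibitem[DHP18]{DermenjianHohlwegPilaud}
A.~Dermenjian, C.~Hohlweg, and V.~Pilaud.
The facial weak order and its lattice quotients.
\emph{Trans. Amer. Math. Soc.}, 370(2):1469--1507, 2018.

\bibitem[Dou26]{Douglas}
A.~Douglas.
Finite root sums in symmetrizable Kac--Moody algebras.
arXiv:2610.15923, 2026.

\bibitem[Dye11]{Dyer}
M.~Dyer.
On the weak order of Coxeter groups.
arXiv:1108.5557, 2011.

\bibitem[GP20]{GayPilaud}
J.~Gay and V.~Pilaud.
The weak order on Weyl posets.
\emph{Canad. J. Math.}, 72(4):867--899, 2020.
Statement numbers refer to the April 2018 preprint arXiv:1804.06572.

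\bibitem[Kac90]{Kac}
V.~G. Kac.
\emph{Infinite-dimensional Lie algebras}.
Cambridge University Press, third edition, 1990.

\bibitem[Kos07]{Kostant}
B.~Kostant.
Root systems for Levi factors and Borel--de Siebenthal theory.
arXiv:0711.2809, 2007.

\bibitem[Pil06]{Pilkington}
A.~Pilkington.
Convex geometries on root systems.
\emph{Comm. Algebra}, 34(9):3183--3202, 2006.

\end{thebibliography}

\end{document}
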